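# A short proof of the Maturana–Rashmi theorem on merging MDS codewords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maturana and Rashmi determined how many symbols must be read and written to merge several codewords of an MDS code into one codeword of another. We give a short, self-contained proof of both halves of their theorem. The lower bound follows from comparing two inputs, and uses no linear algebra. The optimal conversion is a single partial fraction expansion. It works for all parameters, over every field $\mathbb F_q$ for which both code lengths are at most $q+1$.

## 1. The theorem

An $(n,k)$ *MDS code* over an alphabet of size $q\ge2$ is a set of words of length $n$ such that every assignment of values to any $k$ positions extends to exactly one codeword. It therefore has $q^k$ codewords, and distinct codewords differ in at least $n-k+1$ positions.

Fix integers $k\ge1$, $\lambda\ge2$ and $r,s\ge0$. In the notation of [1], $k=k^I$, $s=r^I$ and $r=r^F$.

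A message of $\lambda k$ symbols is partitioned into $\lambda$ blocks of size $k$. Block $i$, for $0\le i<\lambda$, is stored as *stripe* $i$, a codeword of a $(k+s,k)$ MDS *initial code*. A *conversion* turns these stripes into the encoding of the same message under a $(\lambda k+r,\lambda k)$ MDS *final code*. In particular, different inputs give different final codewords. The conversion does three things.

- It **keeps** the symbols of stripe $i$ in a set $U_i$ of positions. Each kept position becomes its own fixed position of the final codeword.
- It **reads** the symbols of stripe $i$ in a set $D_i$ of positions, which may meet $U_i$.
- It **writes** the other $w=\lambda k+r-\sum_i|U_i|$ final symbols, as functions of the symbols read.

Its *access cost* is $w+\sum_i|D_i|$. Put

$$
\rho=\begin{cases} r&\text{if } r\le\min\{k,s\},\\ k&\text{otherwise.}\end{cases}
$$

**Theorem.**

**(A)** *Every conversion satisfies $w\ge r$ and $|D_i|\ge\rho$ for all $i$. Hence its access cost is at least $r+\lambda\rho$. Neither the codes nor the conversion need be linear.*

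**(B)** *For every prime power $q\ge\max\{k+s,\lambda k+r\}-1$, there are explicit systematic linear MDS initial and final codes over $\mathbb F_q$ with a linear conversion of access cost $r+\lambda\rho$. All stripes use the same initial code, and this code does not depend on $\lambda$ or $r$.*

The number $r+\lambda\rho$ equals $r+\lambda\min\{k,r\}$ if $s\ge r$, and $r+\lambda k$ if $s<r$. So the theorem contains the main result of [1]: the lower bound for linear codes (Theorem 8 there) and its attainment by explicit codes for all parameters (Theorem 13 there, with different codes).

## 2. Previous proofs and what is new

**The lower bound.** The proof in [1] uses two rank arguments for *stable* conversions, those with $w=r$, and then a case analysis for the others. Kong [3], Ge, Cai and Tang [4], and Shi, Fang and Gao [6] extended the bound to locally repairable codes and to stripes of unequal sizes.

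The simplest earlier proof known to me is the MDS case of the bounds of Gruica, Jany and Kruglik [8, §III]. Its read bound makes three dimension counts on a punctured subcode: one for $|U_i|\le r$, one for $|U_i|>r$, and one for $r>s$. Later bounds use generalized Hamming weights [9] and, for nonlinear codes, entropy profiles [10].

**The construction.** The general construction in [1] uses Vandermonde parity matrices. Its MDS property is proved by expanding each minor, finding the leading term through an exchange argument on permutations, and passing to a field extension of large degree. Chopra, Maturana and Rashmi [2] reduced the field size it needs. The Hankel constructions in [1] use small fields but require $r\le s-\lambda+1$.

Kong [3] obtained linear field size, under a divisibility condition, by building interpolation maps between generalized Reed–Solomon (GRS) codes. Two later papers reach the field size in (B):

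- Ge, Cai and Tang [4] use a parity-check characterization of optimal conversions and a description of punctured extended GRS codes. Their model allows the stripes to use different codes.
- Ramkumar, Kong, Sai, Vajha and Krishnan [5] modify Kong's construction.

There are also constructions from function fields [6] and skew polynomials [7].

**What is new.** The contribution is the proof. The bound and the field size are known.

1. In Section 3, one comparison of two inputs replaces all the dimension counts for the read bound. It gives the chain of inequalities (1), which contains both regimes of the theorem. Ranks, puncturing, entropy and stability are not used.
2. In Section 4, the conversion is the partial fraction identity (3). The elementary fact behind this identity also proves that both codes are MDS. There is no determinant expansion, field extension, GRS duality or characterization of optimal conversions.

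Several ingredients are borrowed. The observation $|U_i|\le k$ is from [1], and varying one stripe at a time is standard [8, 10]. Placing the stripes on dilates of one point set goes back to [1], and the relevance of polynomials of degree less than $r$ appears in [3]. The matrix in Section 4.1 is a classical extended Cauchy matrix, a variant of Singleton's triangular array [11, 12]. All the facts we need about these are proved below.

## 3. Proof of (A)

Fix a stripe $i$, and write $U=U_i$ and $D=D_i$.

Since $k+1\le\lambda k$, any $k+1$ final symbols take all $q^{k+1}$ possible values. The stripe has only $q^k$ possible contents, so $|U|\le k$. This holds for every stripe, and so $w\ge r$.

If $|D|\ge k$, then $|D|\ge\rho$. So suppose that $|D|<k$. List the $k+s$ positions of the stripe with $D$ first, then $U\setminus D$, then the rest. Take any input, and replace the codeword in this stripe by a different codeword that agrees with it in the first $k-1$ positions of the list.

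No read symbol changes, so no written symbol changes. But the final codeword does change, and therefore changes in at least $r+1$ positions. These must be positions kept from this stripe. Thus at least $r+1$ elements of $U$ come after the first $k-1$ positions of the list. Since $D\cup U$ is an initial segment of the list,

$$
k+r\ \le\ |D\cup U|\ \le\ \min\{k+s,\ k+|D|\}. \tag{1}
$$

Hence $r\le s$ and $r\le|D|<k$, which gives $|D|\ge r=\rho$. ∎

## 4. Proof of (B)

### 4.1 Cauchy matrices

This subsection is classical. Let $\theta$ generate $\mathbb F_q^*$, and define polynomials

$$
L_1(z)=1,\qquad L_2(z)=z,\qquad L_j(z)=1-\theta^{\,j-2}z\quad(3\le j\le q).
$$

The polynomials $L_2,\dots,L_q$ have distinct roots. Also $L_j(\theta^a)\ne0$ whenever $a\ge0$ and $a+j\le q$, because for $j\ge3$ we then have $1\le a+j-2\le q-2$. So for $K\ge1$ and $K+R\le q+1$ we can define the $K\times R$ matrix

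$$
S_{K,R}=\bigl(1/L_j(\theta^a)\bigr)_{0\le a<K,\ 1\le j\le R}.
$$

**Lemma.**

(i) *Let $J\subseteq\{1,\dots,q\}$ be nonempty, and let $h_J=\prod_{j\in J}L_j$. The polynomials $h_J/L_j$, for $j\in J$, form a basis of the polynomials of degree less than $|J|$.*

(ii) *Let $P$ be obtained from $S_{K,R}$ by multiplying its rows by nonzero scalars. Then $\{(m,mP):m\in\mathbb F_q^K\}$ is a $(K+R,K)$ MDS code.*

*Proof.* (i) These are $|J|$ polynomials of degree less than $|J|$, so it suffices to show that they are independent. Take a linear relation among them. For $j\ne1$, substituting the root of $L_j$ shows that the coefficient of $h_J/L_j$ is zero. At most one term remains, so its coefficient is zero too.

(ii) Let $m$ have exactly $t\ge1$ nonzero entries. Suppose that $mP$ vanishes on a set $J$ of $t$ columns. Then a $t\times t$ submatrix of $S_{K,R}$ with column set $J$ is singular. So a nontrivial combination of the functions $1/L_j$, $j\in J$, vanishes at $t$ of the points $\theta^a$. These points are distinct, since $t\ge2$ forces $R\ge2$ and $K\le q-1$. Multiplying by $h_J$ gives, by (i), a nonzero polynomial of degree less than $t$ with $t$ roots, which is impossible.

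Thus a nonzero codeword has at most $(K-t)+(t-1)=K-1$ zeros. Projection onto any $K$ positions is therefore injective, and hence bijective. ∎

### 4.2 The codes and the conversion

Let $m_{i,0},\dots,m_{i,k-1}$ be the message symbols of stripe $i$. The **initial code** appends to them the parities

$$
p_{i,j}=\sum_{a=0}^{k-1}\frac{m_{i,a}}{L_j(\theta^a)}\qquad(1\le j\le s).
$$

Put $h=L_1\cdots L_r$, and $g_j=h/L_j$ for $1\le j\le r$. The **final code** appends to the whole message the parities

$$
p'_j=\sum_{i=0}^{\lambda-1}\sum_{a=0}^{k-1}m_{i,a}\,\frac{g_j(\theta^{ik+a})}{h(\theta^a)}\qquad(1\le j\le r). \tag{2}
$$

The initial parity matrix is $S_{k,s}$. The final one is $S_{\lambda k,r}$ with row $ik+a$ multiplied by the nonzero scalar $h(\theta^{ik+a})/h(\theta^a)$. Both codes are MDS by part (ii) of the lemma.

The conversion keeps the $\lambda k$ message symbols and writes the $r$ symbols (2). If $r=0$, there is nothing to do. If $r>\min\{k,s\}$, it reads the message, for a total cost of $r+\lambda k$.

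Now let $1\le r\le\min\{k,s\}$. The polynomial $g_j(\theta^{ik}z)$ has degree less than $r$. By part (i) of the lemma, it is a linear combination of $g_1(z),\dots,g_r(z)$. Dividing by $h(z)$ gives

$$
\frac{g_j(\theta^{ik}z)}{h(z)}=\sum_{u=1}^r\frac{c_{i,j,u}}{L_u(z)} \tag{3}
$$

with constants $c_{i,j,u}\in\mathbb F_q$. Set $z=\theta^a$ and substitute into (2):

$$
p'_j=\sum_{i=0}^{\lambda-1}\sum_{u=1}^r c_{i,j,u}\,p_{i,u}.
$$

So it suffices to read the first $r$ parities of each stripe, for a total cost of $r+\lambda r$. ∎

This completes the proof of the theorem.

## 5. Example and remarks

**Example.** Take $q=11$, $\theta=2$, $k=4$, $\lambda=2$ and $r=s=3$. These parameters lie outside the range of the Hankel constructions in [1]. Here $\theta^k=5$ and $h=z(1-2z)$. For $i=1$, the identities (3) are

$$
\frac{5z(1-10z)}{h}=3+\frac2{1-2z},\qquad
\frac{1-10z}{h}=\frac1z+\frac3{1-2z},\qquad
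\frac{5z}{h}=\frac5{1-2z}.
$$

So two $(7,4)$ codewords merge into one $(11,8)$ codeword by

$$
p'_1=p_{0,1}+3p_{1,1}+2p_{1,3},\qquad
p'_2=p_{0,2}+p_{1,2}+3p_{1,3},\qquad
p'_3=p_{0,3}+5p_{1,3}.
$$

**The coefficients in closed form.** Multiply (3) by $h$. For $u\ge2$, substituting the root $y_u$ of $L_u$ gives $c_{i,j,u}=g_j(\theta^{ik}y_u)/g_u(y_u)$. Comparing coefficients of $z^{r-1}$ gives $c_{i,1,1}=\theta^{ik(r-1)}$, and $c_{i,j,1}=0$ for $j\ge2$.

**Optimal conversions are stable.** By (A), a conversion of cost $r+\lambda\rho$ has $w=r$, and so keeps exactly $k$ symbols of each stripe. This recovers Lemma 7 of [1]. If $\rho<k$, then (1) also shows that such a conversion reads no symbol that it keeps.

**Unknown final parameters.** The initial code is chosen before $\lambda$ and $r$, and converts optimally for every pair with $\lambda k+r\le q+1$. This gives the flexibility discussed in [1, §VI-C].

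**Adaptive reads.** Part (A) holds on every input even if the positions read depend on the values read earlier, with the sets $U_i$ still fixed. In Section 3, fix the input first and let $D$ be the set read from the stripe on that input. The modified input gives the same answer to every read, so the argument is unchanged.

**Unequal stripes.** Suppose that stripe $i$ has parameters $(k_i+s_i,k_i)$, as in [4], and define $\rho_i$ from $k_i,s_i,r$ as before. Section 3 needs only that the final dimension $\sum_i k_i$ exceed each $k_i$. In Section 4, replace the offset $ik$ by $k_0+\dots+k_{i-1}$ and compute each stripe's contribution to (2) separately. The optimal cost is then $r+\sum_i\rho_i$ whenever all code lengths are at most $q+1$.

**A property not claimed.** In the codes of [1], each new parity uses only one symbol from each stripe. Ours may use all the symbols read. This extra property, called per-symbol optimality in [5], does not affect the access cost and is not part of the theorem.

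## References

1. F. Maturana and K. V. Rashmi, *Convertible codes: Efficient conversion of coded data in distributed storage*, arXiv:1907.13119, 2019.
2. S. Chopra, F. Maturana and K. V. Rashmi, *On low field size constructions of access-optimal convertible codes*, arXiv:2405.09010, 2024.
3. X. Kong, *Locally repairable convertible codes with optimal access costs*, arXiv:2308.06802, 2023.
4. S. Ge, H. Cai and X. Tang, *MDS generalized convertible code*, arXiv:2407.14304, 2024.
5. V. Ramkumar, X. Kong, G. Y. Sai, M. Vajha and M. N. Krishnan, *On MDS convertible codes in the merge regime*, arXiv:2508.06219, 2025.
6. H. Shi, W. Fang and Y. Gao, *Bounds and optimal constructions of generalized merge-convertible codes for code conversion into LRCs*, arXiv:2504.09580, 2025.
7. S. Ge, H. Cai and X. Tang, *Convertible polynomial evaluation codes in the merge regime: A skew-polynomial framework*, arXiv:2608.24179, 2026.
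8. A. Gruica, B. Jany and S. Kruglik, *Convertible codes for data and device heterogeneity*, arXiv:2601.10341, 2026.
9. A. Gruica, B. Jany and S. Kruglik, *Linear code conversion in the merge regime: General bounds and Reed–Muller constructions*, arXiv:2606.27179, 2026.
10. S. Ge, H. Cai and X. Tang, *Entropy/length profile bounds for the conversion of (non)linear codes in the merge regime*, arXiv:2610.15252, 2026.
11. R. M. Roth and G. Seroussi, *On generator matrices of MDS codes*, IEEE Trans. Inform. Theory 31 (1985), 826–830.
12. F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977, Chapter 11.
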